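\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\roman*)}
\setlist[enumerate,2]{label=(\alph*)}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\Wr}{\mathscr{W}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Perturbed Bessel operators without Bessel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

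\begin{document}

\begin{abstract}
We consider $L_{m^2}=-\partial_x^2+(m^2-\frac14)x^{-2}+Q(x)$ on the
half-line, with $m$ and $Q$ complex. We give a short proof of the theorems of
Derezi\'nski and Faupin which provide eigenfunctions with prescribed
asymptotics at $0$, classify the closed realizations of $L_{m^2}$, and arrange
them in holomorphic families. The proof rests on one Gronwall estimate. It
serves both endpoints, and at the origin it treats $m=0$ and zero energy
together with the generic case. A parity argument shows that the resolvent sets
are nonempty. Two of the hypotheses at $m=0$ are weakened along the way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Separation of variables in the Laplacian on a Euclidean space or a cone, or in
the Aharonov--Bohm Hamiltonian, leads to the \emph{Bessel operators}
\[
 L^0_{m^2}:=-\partial_x^2+\Big(m^2-\frac14\Big)\frac1{x^2}.
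\]
For complex $m$ their closed realizations on $L^2]0,\infty[$ form a few
holomorphic families \cite{BDG,DR}. Derezi\'nski and Faupin \cite{DF} proved
that this picture persists for the \emph{perturbed Bessel operators}
\[
 L_{m^2}:=L^0_{m^2}+Q(x),
\]
where $Q$ is complex, locally integrable, and may be almost as singular as
$x^{-2}$. The purpose of this paper is to prove their theorems more simply.
We first collect what is needed to state them.

\subsection{Basic facts about Schr\"odinger operators on the half-line}

Let $V\in L^1_{\rm loc}]0,\infty[$ be complex. The expression
$L=-\partial_x^2+V$ acts on $AC^1$, the space of functions with a locally
absolutely continuous derivative. Its two-dimensional kernel is denoted
$\cN(L)$. We write $\Wr(f,g;x):=f(x)g'(x)-f'(x)g(x)$, and $\Wr(f,g;0)$ for the
limit at $0$. When the Wronskian is constant we omit $x$.

The operator $L^{\max}$ has the domain $\{f\in L^2\cap AC^1\mid Lf\in L^2\}$,
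and $L^{\min}$ is the closure of its restriction to compactly supported
functions. The dual of $\cD(L^{\max})/\cD(L^{\min})$ is the \emph{boundary
space} $\cB$. Apart from textbook material we quote only the following general
fact, which \cite{DF} also takes for granted.

\begin{proposition}[{\cite[Theorem 4.4 and Proposition 5.15]{DG}}]\label{green}
Let $\limsup_{c\to\infty}\int_c^{c+1}|V|<\infty$. Then $L^{\max}$ is closed,
\[
 \Wr(f,h;0)=\int_0^\infty(f\,Lh-h\,Lf)\dd x,\qquad f,h\in\cD(L^{\max}),
\]
and $\cD(L^{\min})$ consists of those $f\in\cD(L^{\max})$ for which
$\Wr(f,h;0)=0$ for all $h\in\cD(L^{\max})$.
\end{proposition}

\subsection{Basic facts about unperturbed Bessel operators}

A basis of $\cN(L^0_{m^2})$ is given by $x^{\frac12\pm m}$ if $m\ne0$, and by
$x^{\frac12}$, $x^{\frac12}\ln x$ if $m=0$. To handle both cases at once we set,
for $0<x\le1$,
\[
 \sigma:=|\Re m|,\qquad \ell(x):=1+\min\big(|\ln x|,|m|^{-1}\big),\qquad
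 |f|_1(x):=|f(x)|+x|f'(x)|.
\]
Thus $\ell$ is bounded if $m\neq0$, and $\ell=1+|\ln x|$ if $m=0$.

Let $\Re m\ge0$ and $k\in\C$. Exactly one $u^0\in\cN(L^0_{m^2}+k^2)$ satisfies
$|u^0-x^{\frac12+m}|_1=o(x^{\frac12+\sigma})$ as $x\to0$; this is the case $Q=0$
of Proposition \ref{origin} below. Fix any $v^0\in\cN(L^0_{m^2}+k^2)$ with
$\Wr(v^0,u^0)=1$. For $0<x\le a\le1$ put
\begin{equation}\label{Ga}
 G_aF(x):=v^0(x)\int_0^xu^0F\dd y+u^0(x)\int_x^av^0F\dd y .
\end{equation}
Then $(L^0_{m^2}+k^2)G_aF=F$. The compressed two-sided and logarithmic Green's
operators of \cite{DF} correspond to particular choices of $v^0$. For $k=0$,
$m\ne0$ we take $v^0=x^{\frac12-m}/(2m)$.

\subsection{Overview of main results}

The weakest conditions that we impose on $Q$ are
\begin{align}
 \int_0^1x\,\ell\,|Q|\dd x&<\infty,\label{H0}\\
 \int_1^\infty|Q|\dd x&<\infty.\label{Hinf}
\end{align}
The first theorem concerns eigenfunctions. Its asymptotic relations refer to
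$x\to0$.

\begin{theorem}\label{thmA}
Let $\Re m\ge0$, $k\in\C$, $\varepsilon\ge0$ and
$\int_0^1x^{1-\varepsilon}\ell|Q|\dd x<\infty$. Let
$g^0\in\cN(L^0_{m^2}+k^2)$.
\begin{enumerate}
\item If $g^0=\cO(x^{\frac12+\sigma})$, then exactly one
$g\in\cN(L_{m^2}+k^2)$ satisfies
\[|g-g^0|_1=o(x^{\frac12+\sigma+\varepsilon}).\]
\item If $\varepsilon\ge2\sigma$ and
$\int_0^1x^{1-\varepsilon}\ell^2|Q|\dd x<\infty$, then exactly one
$g\in\cN(L_{m^2}+k^2)$ satisfies
\[|g-g^0|_1=o(x^{\frac12-\sigma+\varepsilon}).\]
\item For small $a$, the function $g:=(1+G_aQ)^{-1}g^0$ is well defined on
$]0,a]$ and extends to an element of $\cN(L_{m^2}+k^2)$. If
$\varepsilon<2\sigma$, or $m=\varepsilon=0$, then
\[|g-g^0|_1=o(\ell\,x^{\frac12-\sigma+\varepsilon}).\]
\item Let $m\ne0$, and let $n\geq0$ be an integer with
$(n+1)\varepsilon\ge2\sigma$. Then $g^{0[n]}:=\sum_{j=0}^n(-G_1Q)^jg^0$ is well
defined, and exactly one $g\in\cN(L_{m^2}+k^2)$ satisfies
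\[|g-g^{0[n]}|_1=o(x^{\frac12+\sigma}).\]
\end{enumerate}
\end{theorem}

Since $L_{m^2}$ is even in $m$, part (ii) also provides solutions behaving as
$x^{\frac12+m}$ for $-\frac\varepsilon2\le\Re m<0$. We write $u_m(\cdot,k)$ for
the solution given by (i) when $g^0=u^0$. We write $g_m^{[n]}$ for $g^{0[n]}$
when $k=0$ and $g^0=x^{\frac12-m}$. In particular $g_m^{[0]}=x^{\frac12-m}$.

We turn to closed realizations. Let $\sL_\varepsilon$ and $\sL_{0,\ln^j}$ be the
classes of potentials with
\[
 \int_0^1x^{1-\varepsilon}|Q|\dd x<\infty,\qquad\text{resp.}\qquad
 \int_0^1x(1+|\ln x|)^j|Q|\dd x<\infty.
\]
Given a function $g$, let $H[g]$ be the restriction of $L^{\max}_{m^2}$ to
$\{f\mid\Wr(g,f;0)=0\}$.

\begin{theorem}\label{thmB}
Let $\Re m\ge0$ and assume \eqref{H0} and \eqref{Hinf}.
\begin{enumerate}
\item If $\sigma\ge1$, then
$L^{\min}_{m^2}=H[x^{\frac12+m}]=L^{\max}_{m^2}$.
\item If $\sigma<1$, then $\dim\cB=2$. The functionals
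\[
 \Wr(x^{\frac12+m},\cdot\,;0)=\Wr(u_m(\cdot,k),\cdot\,;0)\qquad\text{and}\qquad
 \Wr(g,\cdot\,;0)
\]
form a basis of $\cB$ for each of the following choices of $g$:
\begin{enumerate}
\item any $g\in\cN(L_{m^2}+k^2)$ not proportional to $u_m(\cdot,k)$, such as the
solution in Theorem \ref{thmA}(iii) for $g^0$ not proportional to $u^0$;
\item $g=g_m^{[n]}$, if $m\ne0$, $Q\in\sL_\varepsilon$ and
$(n+1)\varepsilon\ge2\sigma$;
\item $g=x^{\frac12}\ln x$, if $m=0$ and $Q\in\sL_{0,\ln^2}$.
\end{enumerate}
The operators strictly between $L^{\min}_{m^2}$ and $L^{\max}_{m^2}$ are
precisely the $H[c_1x^{\frac12+m}+c_2g]$ with $(c_1,c_2)\ne(0,0)$. All of them
are closed.
\end{enumerate}
\end{theorem}

As in \cite{DF}, a function of several complex parameters is called
\emph{regular} if it is continuous, and holomorphic in each variable on the
interior of each slice of its domain. A family $H(z)$ of closed operators is
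\emph{regular} if, locally in $z$, the resolvent sets have a common point, and
at any such point the matrix elements of the resolvent are regular. On the
interior of the parameter set this is a holomorphic family in the sense of
\cite[Chapter VII]{Kato}.

\begin{theorem}\label{thmC}
Assume \eqref{Hinf}. Each of the following families $H[g]$ is regular.
\begin{center}
\small\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|c|}
\hline
&Family&$g$&Parameters&Condition on $Q$\\\hline
1&$H_m$&$x^{\frac12+m}$&$\Re m\ge0$, $m\ne0$&$\sL_0$\\
2&$H_m$&$x^{\frac12+m}$&$\Re m\ge0$&$\sL_{0,\ln}$\\
3&$H_m$&$x^{\frac12+m}$&$\Re m\ge-\frac\varepsilon2$
 &$\sL_\varepsilon$, $0<\varepsilon<2$\\\hline
4&$H_{m,\kappa}$&$x^{\frac12+m}+\kappa x^{\frac12-m}$
 &$|\Re m|\le\frac\varepsilon2$, $(m,\kappa)\ne(0,-1)$
 &$\sL_\varepsilon$, $0<\varepsilon<2$\\\hline
5&$H_0^\nu$&$x^{\frac12}\ln x+\nu x^{\frac12}$&$m=0$&$\sL_{0,\ln^2}$\\\hline
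6&$H^{[n]}_{-m,\kappa}$&$g_m^{[n]}+\kappa x^{\frac12+m}$
 &$0\le\Re m\le\frac{(n+1)\varepsilon}2$, $m\ne0$
 &$\sL_\varepsilon$, $0<\varepsilon<\frac2{n+1}$\\\hline
\end{tabular}
\end{center}
Here $\kappa,\nu\in\C\cup\{\infty\}$. Near $\infty$ the function $g$ is to be
divided by $\kappa$ or $\nu$.
\end{theorem}

We also find the spectrum and the resolvent of every $H[g]$ in Theorems
\ref{thmB} and \ref{thmC}; see Proposition \ref{resolvent}. The proofs have
three ingredients.
\begin{enumerate}[label=(\arabic*)]
\item Near $0$ the term $k^2$ is a small perturbation, and near $\infty$ so is
the term $x^{-2}$. Hence both endpoints are described by one model operator
$-\partial_t^2+\mu^2+q$ with $q$ integrable.
\item Gronwall's inequality bounds the solutions of the full model equation. An
explicit integral then turns any approximate solution $g$ into an exact one
$Pg$, and $P$ preserves Wronskians at the endpoint. For $\sigma<1$ all elements
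of $\cD(L^{\max}_{m^2})$ are approximate solutions, so $P$ also describes the
boundary space.
\item The solution $Pg$ is even in $k$, whereas the Jost solutions for $k=\ii$
and $k=-\ii$ are independent. Therefore the Jost function does not vanish
identically.
\end{enumerate}

\subsection{Comparison with the literature}

The three theorems are due to Derezi\'nski and Faupin. In the numbering of the
arXiv version of \cite{DF}, Theorem \ref{thmA} corresponds to Theorems 3.5,
3.14, 3.24 and Proposition 3.18. Theorem \ref{thmB} corresponds to Proposition
6.5 and Theorem 6.8, and Theorem \ref{thmC} to Theorems 6.11, 6.13 and 6.16. We
have dropped some Gamma factors from the normalizations. Two hypotheses are
weaker here: row 2 is obtained there for $Q\in\sL_{0,\ln^2}$, and Theorem
\ref{thmB}(ii)(c) for $Q\in\sL_\varepsilon$ with $\varepsilon>0$.

The proof in \cite{DF} expands around Bessel functions, as do Kostenko,
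Sakhnovich and Teschl \cite{KST} for real $m$ and $Q$ on a bounded interval. It
uses weighted estimates for four kinds of Green's operators, with separate
versions for $m=0$ and $k=0$. It also needs the decay at $0$ of functions in the
minimal domain, and the high energy limit of the Jost function. Of all this we
keep only Lemma \ref{twosided}, a condensed form of their estimate on $G_a$. It
is needed because $G_a$ occurs in the statements, and our proof of Theorem
\ref{thmA}(iii), (iv) follows theirs in outline.

We do not reprove the auxiliary results of \cite{DF} that our route avoids, such
as the high energy limit or the zero energy asymptotics at infinity. The length
$a$ in Theorem \ref{thmA}(iii) is obtained locally uniformly in the parameters.
The uniformity as $|\operatorname{Im}m|\to\infty$ stated in \cite{DF}, which
plays no role for the realizations, is not pursued.

The individual tools are classical. The logarithmic substitution, the reduction
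of order, and the asymptotic integration of the model equation, which goes back
to B\^ocher, can be found in \cite[Chapter XI]{Hartman}. Describing boundary
values by Wronskians with solutions is standard in the limit circle theory; see
\cite{DG,GLN}. It is familiar in scattering theory that a Jost function cannot
vanish at two opposite points of the boundary of its half-plane; see
\cite[Chapter 12]{Newton}. Holomorphy is deduced from bounds on the resolvent
kernel also in \cite{BDG,DFNR}. Our contribution is the arrangement of these
tools around the single map $P$.

\subsection{Notations}

We abbreviate $L_{m^2}$ to $L$. A solution on a subinterval is identified with
its extension to $]0,\infty[$. The letters $C,c$ denote positive constants. We
set $x_<:=\min(x,y)$ and $x_>:=\max(x,y)$.

Two facts about parameters will be used freely. First, a solution of
$(L+k^2)f=0$ with fixed Cauchy data at one point is entire in $(m^2,k^2)$,
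together with its derivative. Second, the integral of a regular function is
regular if, locally in the parameters, the integrand has a fixed integrable
majorant. This follows from dominated convergence and Morera's theorem.

\subsection{Hypotheses}

Section \ref{sec:origin} uses only \eqref{H0}, and Subsection \ref{sub:jost}
only \eqref{Hinf}. After that both are in force. Condition \eqref{H0} means
$Q\in\sL_0$ if $m\ne0$, and $Q\in\sL_{0,\ln}$ if $m=0$. For $\varepsilon>0$ we
have $\sL_\varepsilon\subset\sL_{0,\ln^2}\subset\sL_{0,\ln}\subset\sL_0$.

\section{Solutions of the model eigenequation}\label{sec:model}

In this section $t\in[0,\infty[$ and
\[
 T:=-\partial_t^2+\mu^2+q(t),\qquad \alpha:=\Re\mu\ge0,\qquad
 \lambda(t):=1+\min(t,|\mu|^{-1}).
\]
We assume that $\lambda q\in L^1]0,\infty[$. Functions are measured by
$N_f:=|f|/\lambda+|f'|$. Note that
\begin{equation}\label{WN}
 |\Wr(f,g;t)|\le\lambda(t)N_f(t)N_g(t).
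\end{equation}

\subsection{The basic estimate}

\begin{lemma}\label{gronwall}
Let $K:=(2+|\mu|)\exp(2\|\lambda q\|_{L^1})$. If $T\psi=0$, then
\[
 N_\psi(t)\le K\e^{\alpha(t-s)}N_\psi(s),\qquad 0\le s\le t.
\]
\end{lemma}

\begin{proof}
Let $S(t):=\int_0^t\cosh(\mu\tau)\dd\tau$, which equals $\sinh(\mu t)/\mu$ if
$\mu\neq0$. Then $|S|\le\lambda\e^{\alpha t}$, $|S'|\le\e^{\alpha t}$ and
$|S''|\le|\mu|\e^{\alpha t}$. Insert these bounds in the identity
\[
 \psi(t)=S'(t-s)\psi(s)+S(t-s)\psi'(s)+\int_s^tS(t-\tau)q(\tau)\psi(\tau)\dd\tau
\]
and in its derivative. Since $\lambda$ is nondecreasing and
$|\mu|\lambda\le1+|\mu|$, we get
\[
 \e^{-\alpha t}N_\psi(t)\le(2+|\mu|)\e^{-\alpha s}N_\psi(s)
 +2\int_s^t\lambda(\tau)|q(\tau)|\,\e^{-\alpha\tau}N_\psi(\tau)\dd\tau .
\]
Gronwall's inequality finishes the proof.
\end{proof}

\subsection{Approximate solutions}

Take $\psi_1,\psi_2\in\cN(T)$ with $\Wr(\psi_1,\psi_2)=1$ and set
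\[
 \Gamma(s,t):=\psi_1(t)\psi_2(s)-\psi_2(t)\psi_1(s).
\]
As functions of $s$, both $\Gamma$ and $\partial_t\Gamma$ belong to $\cN(T)$.
Their Cauchy data at $s=t$ are $(0,1)$ and $(-1,0)$. Hence Lemma
\ref{gronwall} gives
\begin{equation}\label{Gamma}
 |\Gamma(s,t)|+\lambda(t)|\partial_t\Gamma(s,t)|\le2K\lambda(s)\e^{\alpha(s-t)},
 \qquad s\ge t.
\end{equation}
We call $g\in AC^1[0,\infty[$ an \emph{approximate solution} if
$\lambda\e^{\alpha t}\,Tg\in L^1]0,\infty[$. For such $g$ we define
\begin{equation}\label{P}
 Pg(t):=g(t)+\int_t^\infty\Gamma(s,t)\,(Tg)(s)\dd s .
\end{equation}
For example, $\e^{-\mu t}$ is an approximate solution, because
$T\e^{-\mu t}=q\e^{-\mu t}$.

\begin{proposition}\label{model}
Let $f,g$ be approximate solutions.
\begin{enumerate}
\item $Pg\in\cN(T)$, and
$\lambda(t)N_{Pg-g}(t)\le2K\e^{-\alpha t}\int_t^\infty\lambda\e^{\alpha s}|Tg|\dd s$.
\item $\Wr(f,g;t)\to\Wr(Pf,Pg)$ as $t\to\infty$.
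\item If $\alpha>0$ or $\mu=0$, then every $\psi\in\cN(T)$ not proportional to
$P\e^{-\mu t}$ satisfies $|\psi|\ge c\lambda\e^{\alpha t}$ for large $t$.
\item $Pg$ is the only $\psi\in\cN(T)$ with
$|\psi-g|+|\psi'-g'|=o(\e^{-\alpha t})$ as $t\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma \ref{gronwall} the functions $\psi_j\,Tg$ are integrable, so we may
differentiate the integral $r$ in \eqref{P}. We find
$r'=\int_t^\infty\partial_t\Gamma\cdot Tg\dd s$ and $Tr=-Tg$. The bound follows
from \eqref{Gamma}.

(ii) The functions $Pf-f$ and $Pg-g$ satisfy $\lambda N=o(\e^{-\alpha t})$, while
$Pf$ and $Pg$ satisfy $N=\cO(\e^{\alpha t})$. Expand the Wronskian and use
\eqref{WN}.

(iii) By (i), $\phi:=P\e^{-\mu t}=\e^{-\mu t}(1+o(1))$. For large $t$ we
therefore have
\[
 (\psi/\phi)'=\Wr(\phi,\psi)\phi^{-2}=\Wr(\phi,\psi)\,\e^{2\mu t}(1+o(1)).
\]
Integration shows that $\psi/\phi$ is asymptotic to a nonzero multiple of
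$\e^{2\mu t}$ if $\alpha>0$, and of $t$ if $\mu=0$.

(iv) Let $d\in\cN(T)$ and $|d|+|d'|=o(\e^{-\alpha t})$. If $\mu\ne0$, then
$\lambda$ is bounded, and \eqref{WN} gives $\Wr(d,\psi)=0$ for all
$\psi\in\cN(T)$. If $\mu=0$, then by (iii) $d$ is a multiple of $\phi$, which
tends to $1$. In both cases $d=0$.
\end{proof}

\begin{remark}\label{param}\rm
In our applications $\mu^2+q$ depends on $(m^2,k^2)$ affinely, so $\Gamma$ and
$\partial_t\Gamma$ are entire in these parameters. Suppose that $g(t)$, $g'(t)$
and $Tg(t)$ are regular in the parameters. Suppose also that, locally,
$\lambda|q|$ and $\lambda\e^{\alpha t}|Tg|$ have a fixed integrable majorant.
Then $K$ is locally bounded, and \eqref{Gamma} shows that $Pg(t)$ and $(Pg)'(t)$
are regular.
\end{remark}

\section{Solutions with prescribed behavior near the origin}\label{sec:origin}

\subsection{The logarithmic variable}

Let $\cA_k$ be the space of all $g\in AC^1]0,1]$ such that
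\[
 \int_0^1\ell\,x^{\frac12-\sigma}\,|(L+k^2)g|\dd x<\infty .
\]
If $\Re m\ge0$, then $x^{\frac12+m}\in\cA_k$ by \eqref{H0}.

\begin{proposition}\label{origin}
Let $m,k\in\C$. There is a linear map $P_k:\cA_k\to\cN(L+k^2)$, depending only
on $m^2$ and $k^2$, with the following properties on $]0,1]$.
\begin{enumerate}
\item Every $f\in\cN(L+k^2)$ satisfies
$|f|_1(x)\le C\ell(x)x^{\frac12-\sigma}|f|_1(1)$.
\item For $g\in\cA_k$,
\[
 |P_kg-g|_1(x)\le Cx^{\frac12+\sigma}
 \int_0^x\ell\,y^{\frac12-\sigma}|(L+k^2)g|\dd y,
\]
and $P_kg$ is the only $f\in\cN(L+k^2)$ with $|f-g|_1=o(x^{\frac12+\sigma})$.
\item $\Wr(f,g;0)=\Wr(P_kf,P_kg)$ for $f,g\in\cA_k$.
\item If $\Re m>0$, then every $f\in\cN(L+k^2)$ not proportional to
$P_kx^{\frac12+m}$ satisfies $|f|\ge cx^{\frac12-\sigma}$ near $0$.
\item If $\sigma<1$, then $\cA_k=\cA_0$, and this space contains the
restrictions to $]0,1]$ of all elements of $\cD(L^{\max})$.
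\end{enumerate}
The constant $C$ depends only on bounds for $|m|$, $|k|$ and the integral
\eqref{H0}.
\end{proposition}

\begin{proof}
Put $x=\e^{-t}$ and $f(x)=x^{\frac12}F(t)$. Then
\[
 x^{\frac32}(L+k^2)f=TF,\qquad\text{with}\quad\mu=\pm m,\quad q=x^2(Q+k^2),
\]
where the sign is chosen so that $\Re\mu\ge0$. We have $\alpha=\sigma$,
$\lambda(t)=\ell(x)$ and
$\|\lambda q\|_{L^1}=\int_0^1x\ell|Q+k^2|\dd x<\infty$. The space $\cA_k$
becomes the space of approximate solutions, $|f|_1$ is comparable to
$x^{\frac12}(|F|+|F'|)$, and Wronskians change sign. Thus (i)--(iv) are Lemma
\ref{gronwall} and Proposition \ref{model} in the variable $x$.

Let $\sigma<1$. Then $\ell x^{\frac12-\sigma}\in L^2]0,1[$. By (i) and (ii) every
element of $\cA_k$ is $\cO(\ell x^{\frac12-\sigma})$. So (v) follows from the
Schwarz inequality.
\end{proof}

\subsection{The two-sided Green's operator}

Let $\Re m\ge0$. Proposition \ref{origin} with $Q=0$ gives the existence and
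uniqueness of $u^0$, and the bounds
\begin{equation}\label{u0v0}
 |u^0|_1\le Cx^{\frac12+\sigma},\qquad |v^0|_1\le C\ell x^{\frac12-\sigma}.
\end{equation}

\begin{lemma}\label{twosided}
Let $-\sigma\le\beta\le\sigma$ and
$I:=\int_0^ay^{\frac12-\beta}|F|\dd y<\infty$. Then
\[
 |G_aF|_1\le CI\,\ell x^{\frac12+\beta}\quad\text{on }]0,a],\qquad
 \Wr(u^0,G_aF;0)=0,
\]
where $C$ depends only on bounds for $|m|$, $|k|$ and $|v^0|_1(1)$. If
$\beta<\sigma$ or $m=0$, then $|G_aF|_1=o(\ell x^{\frac12+\beta})$.
\end{lemma}

\begin{proof}
By \eqref{Ga} and \eqref{u0v0},
\[
 |G_aF|_1(x)\le C\ell(x)x^{\frac12+\beta}
 \int_0^a\theta(x,y)\,y^{\frac12-\beta}|F(y)|\dd y,\qquad
 \theta(x,y):=\begin{cases}
 (y/x)^{\sigma+\beta},&y\le x,\\
 (x/y)^{\sigma-\beta}\ell(y)/\ell(x),&y>x.\end{cases}
\]
We always have $\theta\le1$. If $\beta<\sigma$ or $m=0$, then $\theta(x,y)\to0$
as $x\to0$ for each $y$, and dominated convergence applies. Finally,
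$\Wr(u^0,G_aF;x)=-\int_0^xu^0F\dd y\to0$.
\end{proof}

\subsection{Construction of the solutions}

\begin{proof}[Proof of Theorem \ref{thmA}]
Note that $(L+k^2)g^0=Qg^0$. Moreover, $g^0=\cO(\ell x^{\frac12-\sigma})$ by
Proposition \ref{origin}(i) with $Q=0$.

(i), (ii) We have $g^0\in\cA_k$, and we take $g=P_kg^0$. Indeed, the integral in
Proposition \ref{origin}(ii) is bounded in case (i), resp.\ (ii), by
\[
 C\int_0^xy\,\ell|Q|\dd y=o(x^\varepsilon),\qquad\text{resp.}\qquad
 C\int_0^xy^{1-2\sigma}\ell^2|Q|\dd y=o(x^{\varepsilon-2\sigma}).
\]
This gives the asymptotics, and uniqueness is part of the same proposition.

(iii) Consider the continuous functions on $]0,a]$ with finite norm
$\sup|f|/(\ell x^{\frac12-\sigma})$. By Lemma \ref{twosided} with
$\beta=-\sigma$, the operator $G_aQ$ has norm at most
$C\int_0^ay\ell|Q|\dd y$ on this space, which is less than $1$ for small $a$.
Then $g=g^0-G_aQg$ solves $(L+k^2)g=0$. The asymptotics follow from the same
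lemma with $\beta=\varepsilon-\sigma$ and $F=Qg$.

(iv) Here $\ell$ is bounded. Put $\eta:=2\sigma/(n+1)\le\varepsilon$ and
$g_j:=(-G_1Q)^jg^0$. We claim that
\begin{equation}\label{gj}
 |g_j|\le Cx^{\frac12-\sigma+j\eta},\qquad 0\le j\le n.
\end{equation}
This holds for $j=0$. To pass from $j-1$ to $j$, use Lemma \ref{twosided} with
$\beta=j\eta-\sigma$, noting that
$y^{\frac12-\beta}|Qg_{j-1}|\le Cy^{1-\eta}|Q|$. Since
$(L^0_{m^2}+k^2)g_j=-Qg_{j-1}$ for $j\ge1$, the sum telescopes:
\begin{equation}\label{residual}
 (L+k^2)g^{0[n]}=Qg_n,\qquad
 x^{\frac12-\sigma}|Qg_n|\le Cx^{1-\eta}|Q|\le Cx^{1-\varepsilon}|Q|.
\end{equation}
Hence $g^{0[n]}\in\cA_k$, and we take $g=P_kg^{0[n]}$.
\end{proof}

For later use we note that $u_m(\cdot,k)=P_ku^0=P_kx^{\frac12+m}$. Also, Lemma
\ref{twosided} gives
\begin{equation}\label{Wkept}
 \Wr(u^0,g;0)=\Wr(u^0,g^0)\quad\text{in case (iii)},\qquad
 \Wr(u^0,g^{0[n]};0)=\Wr(u^0,g^0)\quad\text{in case (iv)}.
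\end{equation}

\begin{remark}\rm
In cases (i) and (ii), apply the map $P_k$ of the unperturbed operator to $g$.
By uniqueness the result is $g^0$, and \eqref{P} becomes
$g+G^0_\to Qg=g^0$, where $G^0_\to$ is the forward Green's operator of
$L^0_{m^2}+k^2$. This is the Volterra equation by which $g$ is defined in
\cite{DF}.
\end{remark}

\section{Solutions regular near infinity and their Wronskians}

\subsection{Jost solutions}\label{sub:jost}

\begin{proposition}\label{jost}
Let $m\in\C$, $\Re k\ge0$, $k\ne0$. Exactly one
$w=w_m(\cdot,k)\in\cN(L+k^2)$ satisfies
\[
 |w-\e^{-kx}|+|w'+k\e^{-kx}|=o(\e^{-x\Re k}),\qquad x\to\infty.
\]
The functions $w(x)$ and $w'(x)$ are regular in $(m,k)$. For $x\ge1$ we have,
locally uniformly in $(m,k)$,
\[
 |w(x)|\le C\e^{-x\Re k},\qquad
 |f(x)|\le C\e^{x\Re k}|f|_1(1)\quad\text{for all }f\in\cN(L+k^2).
\]
If $\Re k>0$, only the multiples of $w$ in $\cN(L+k^2)$ are square integrable
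near $\infty$.
\end{proposition}

\begin{proof}
Apply Section \ref{sec:model} with $t=x-1$, $\mu=k$ and
$q=(m^2-\frac14)x^{-2}+Q$, and put $w:=P\e^{-kx}$. The majorants required in
Remark \ref{param} exist, because $\lambda\le1+|k|^{-1}$ and $q$ is integrable.
\end{proof}

\subsection{The Jost function}

Let $m$ and $g\in AC^1]0,1]$ depend on a parameter $z$. We call this family
\emph{admissible} if the following conditions hold.
\begin{enumerate}[label=(A\arabic*)]
\item Either $\sigma<1$ for all $z$, or $g=x^{\frac12+m}$ and $\Re m>-1$ for all
$z$.
\item For no $z$ do we have $|g|_1=o(x^{\frac12+\sigma})$.
\item $m$, $g(x)$, $g'(x)$ and $Lg(x)$ are regular in $z$. Locally in $z$ there
is a fixed majorant in $L^1]0,1[$ for
\begin{equation}\label{major}
 x\ell|Q|+\ell x^{\frac12-\sigma}\big(|g|+|Lg|\big).
\end{equation}
\end{enumerate}
The parameter set may be a single point. In this sense $x^{\frac12+m}$ is
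admissible if $\Re m\ge0$. If $\sigma<1$, so is every $g\in\cA_0$ with
$P_0g\ne0$, because $g=\cO(\ell x^{\frac12-\sigma})$.

For an admissible family we have $g\in\cA_k$ for all $k$. We set
\[
 \phi(\cdot,k):=P_kg,\qquad J(k):=\Wr\big(w_m(\cdot,k),\phi(\cdot,k)\big),
\]
and call $J$ the \emph{Jost function}. By (A2), $\phi(\cdot,k)\ne0$. By Remark
\ref{param} and Proposition \ref{jost}, the functions $\phi$, $\phi'$ and $J$
are regular in $(z,k)$ for $\Re k\ge0$, $k\ne0$.

\begin{proposition}\label{parity}
For each $z$, the zeros of $J$ in $\{\Re k>0\}$ are isolated.
\end{proposition}

\begin{proof}
Otherwise $J$ vanishes on this half-plane, and by continuity $J(\ii)=J(-\ii)=0$.
The nonzero function $\phi(\cdot,\ii)=\phi(\cdot,-\ii)$ is then proportional to
both $w_m(\cdot,\ii)$ and $w_m(\cdot,-\ii)$. This is impossible, since
$w_m(x,\pm\ii)=\e^{\mp\ii x}+o(1)$.
\end{proof}

\section{Closed realizations}

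\subsection{Boundary functionals}\label{sub:bf}

Let $\sigma<1$, with $\Re m$ of either sign. By Proposition \ref{origin}, the map
$P_0$ is defined on $\cD(L^{\max})$, and
\begin{equation}\label{key}
 \Wr(g,f;0)=\Wr(P_0g,P_0f),\qquad g\in\cA_0,\quad f\in\cD(L^{\max}).
\end{equation}
It maps $\cD(L^{\max})$ onto $\cN(L)$. Indeed, if $\psi\in\cN(L)$ and $\xi$ is a
smooth cutoff equal to $1$ near $0$ and to $0$ near $\infty$, then
$\xi\psi\in\cD(L^{\max})$ and $P_0(\xi\psi)=\psi$. The Wronskian is
nondegenerate on $\cN(L)$, so Proposition \ref{green} shows that the kernel of
$P_0$ in $\cD(L^{\max})$ is $\cD(L^{\min})$. Thus
\[
 P_0:\ \cD(L^{\max})/\cD(L^{\min})\longrightarrow\cN(L)
 \quad\text{is an isomorphism.}
\]
In particular $\dim\cB=2$ and $\cB=\{\Wr(g,\cdot\,;0)\mid g\in\cA_0\}$. Two
functions $g_1,g_2\in\cA_0$ give a basis of $\cB$ if and only if
$\Wr(g_1,g_2;0)\ne0$. By Proposition \ref{origin}(iii), replacing $g$ by $P_kg$
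does not change $\Wr(g,\cdot\,;0)$.

\begin{proof}[Proof of Theorem \ref{thmB}(ii)]
The functions in (a), (b) and (c) belong to $\cA_0$. This follows respectively
from Proposition \ref{origin}(v), from \eqref{residual}, and from
$L(x^{\frac12}\ln x)=Qx^{\frac12}\ln x$. It remains to check that
$\Wr(x^{\frac12+m},g;0)\ne0$.

In case (a) this number is $\Wr(u_m(\cdot,k),g)\neq0$. For the example given
there it equals $\Wr(u^0,g^0)$, by \eqref{Wkept}. In case (b) it is $-2m$, again
by \eqref{Wkept}. In case (c) it is $1$.

Finally, the intermediate domains are the kernels of the nonzero elements of
$\cB$, and they are closed in the graph norm.
\end{proof}

\subsection{Resolvents}

\begin{proposition}\label{resolvent}
Consider an admissible family. Let $H:=H[g]$ if $\sigma<1$, and $H:=L^{\max}$ if
$\sigma\ge1$. The spectrum of $H$ consists of $[0,\infty[$ and of the
eigenvalues $-k^2$ with $\Re k>0$, $J(k)=0$. For the other $k$ with $\Re k>0$,
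the operator $(H+k^2)^{-1}$ has the kernel
\[
 R(x,y):=\frac{\phi(x_<,k)\,w_m(x_>,k)}{J(k)} .
\]
The family $z\mapsto H$ is regular.
\end{proposition}

\begin{proof}
Fix $z_0$ and $k$ with $c:=\Re k>0$. We first show that for some
$\delta\in\,]0,\frac12]$ and all $z$ near $z_0$,
\begin{equation}\label{dom}
 |\phi(x_<)w(x_>)|\le C\big(\e^{-c|x-y|}+b(x)b(y)\big),\qquad
 b(x):=x^{\delta-\frac12}\e^{-cx/2}.
\end{equation}
The Cauchy data of $\phi$ and $w$ at $1$ are regular, hence locally bounded. On
$[1,\infty[$ we thus have $|\phi|\le C\e^{cx}$ and $|w|\le C\e^{-cx}$, by
Proposition \ref{jost}. On $]0,1]$ we use Proposition \ref{origin}(i), (ii). If
$\sigma<1$ at $z_0$, then
$|\phi|+|w|\le C\ell x^{\frac12-\sigma}\le Cx^{\delta-\frac12}$ for a small
$\delta$. If $\sigma\ge1$ at $z_0$, then
\begin{equation}\label{lp}
 |\phi|_1\le Cx^{\frac12+\sigma},\qquad|w|_1\le Cx^{\frac12-\sigma},
\end{equation}
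and we take $\delta=\frac12$. In both cases \eqref{dom} follows by inspecting
the regions $x_>\le1$, $x_<\le1\le x_>$ and $1\le x_<$. Its right side is a
convolution kernel plus a kernel of rank one, and both are bounded on $L^2$.

Let $J(k)\ne0$ and $F\in L^2$. Then $f:=RF$ belongs to $L^2\cap AC^1$.
Differentiation gives
\[
 (L+k^2)f=F,\qquad \Wr(\phi,f;x)=-\int_0^x\phi F\dd y\to0\quad\text{as }x\to0.
\]
Hence $f\in\cD(H)$, and $R$ is a bounded right inverse of $H+k^2$.

By Proposition \ref{jost}, the kernel of $H+k^2$ is contained in $\C w$.
Moreover, $w\in\cD(H)$ if and only if $J(k)=0$. For $\sigma<1$ this holds because
$\Wr(g,w;0)=-J(k)$. For $\sigma\ge1$ it follows from Proposition
\ref{origin}(iv), since $x^{\frac12-\sigma}\notin L^2]0,1[$. This determines the
spectrum and the resolvent outside $[0,\infty[$.

Next let $\tau>0$ and $0\ne\chi\in C_{\rm c}^\infty]1,2[$. The functions
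$f_j(x):=\chi(x/j)w_m(x,\ii\tau)$ belong to $\cD(H)$. They satisfy
$\|f_j\|\to\infty$ and $\|(L-\tau^2)f_j\|\to0$. Hence the spectrum contains
$[0,\infty[$.

Finally, by Proposition \ref{parity} we can choose $k$ with $J(k)\ne0$ at $z_0$.
For any such $k$ we have $J(k)\ne0$ near $z_0$. There $R(x,y)$ is regular in $z$,
and \eqref{dom} provides a fixed integrable majorant for
$F_1(x)R(x,y)F_2(y)$ whenever $F_1,F_2\in L^2$. So the matrix elements of the
resolvent are regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(i)]
Take $g=x^{\frac12+m}$ and $\Re k>0$ with $J(k)\ne0$, so that
$R=(L^{\max}+k^2)^{-1}$. Since $R(x,y)=R(y,x)$, we have
$\int(f\,Lh-h\,Lf)\dd x=0$ for all $f,h\in\cD(L^{\max})$. Proposition
\ref{green} gives $L^{\min}=L^{\max}$.

By \eqref{lp}, $|R(x,y)|+x|\partial_xR(x,y)|\le C\e^{-y\Re k}$ for $x\le1$.
Therefore $|f|_1$ is bounded on $]0,1]$ for every $f\in\cD(L^{\max})$, and
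$\Wr(x^{\frac12+m},f;x)=\cO(x^{\sigma-\frac12})\to0$. Thus
$H[x^{\frac12+m}]=L^{\max}$.
\end{proof}

\subsection{Holomorphic families}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Proposition \ref{resolvent} and Theorem \ref{thmB}(i), it is enough to check
that the six families are admissible. Condition (A1) is clear.

We verify (A3). Regularity of $g$, $g'$ and $Lg$ is evident in rows 1--5, where
$Lg=Qg$. For $g=x^{\frac12+m}$ the expression \eqref{major} is at most
$2\ell x^{1+\Re m-\sigma}(1+|Q|)$. In row 1 we use $\ell\le1+|m|^{-1}$, and in
row 2 we use $\ell\le1+|\ln x|$. In row 3 we have
\[
 \ell\,x^{\Re m-\sigma}\le Cx^{-\varepsilon}.
\]
Indeed, for $|m|\ge\frac\varepsilon4$ the function $\ell$ is uniformly bounded
and $\Re m-\sigma\ge-\varepsilon$. For $|m|<\frac\varepsilon4$ the left side is
at most $(1+|\ln x|)x^{-\varepsilon/2}$. The resulting majorant
$Cx^{1-\varepsilon}(1+|Q|)$ is integrable because $\varepsilon<2$. Row 4 follows
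by applying this to $m$ and $-m$. In row 5 the majorant is $Cx\ell^2(1+|Q|)$.

In row 6 the constants in \eqref{gj} and \eqref{residual} are locally uniform in
$m$. For fixed $x$, the integrands defining $g_j(x)$ and $g_j'(x)$ are bounded by
$Cy^{1-\varepsilon}|Q(y)|$. By induction these functions are regular in $m$, and
so is $Lg_m^{[n]}=Qg_n$. By \eqref{gj} and \eqref{residual}, the expression
\eqref{major} is at most
$C(x^{1-(n+1)\varepsilon}+x^{1-\varepsilon}|Q|)$, which is integrable.

It remains to check (A2). It is obvious in rows 1--3. In row 4 with $m=0$ it
holds because $g=(1+\kappa)x^{\frac12}$ and $\kappa\ne-1$. In all other cases
$g$ is a nontrivial combination of two elements of $\cA_0$ whose Wronskian at
$0$ does not vanish. Hence $P_0g\ne0$, which is equivalent to (A2).
\end{proof}

\end{document}
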